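# Continuously varying infinite-randomness exponents in the interacting XYZ chain: a proof in the strong-disorder limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the antiferromagnetic XYZ chain with random couplings, on the critical line between its $x$- and $y$-ordered phases. Roberts and Motrunich derived continuously varying exponents for two free Majorana chains with locally correlated disorder, and conjectured that the interacting chain flows to this line of fixed points. We prove their conjecture for small interaction bandwidth $\tilde J^z$, in the limit of strong bare disorder. We give a closed renormalization rule for the full XYZ chain and show that it yields the exact ground state in this limit. The rule eliminates the interaction at large scales, leaving two free chains whose disorder has a renormalized correlation coefficient $\delta_{\rm eff}$. The average $zz$ correlation decays with exponent $2\pi/\arccos(-\delta_{\rm eff})$. For independent bare couplings, $\delta_{\rm eff}$ is continuous in $\tilde J^z$ and starts with a positive slope, so the interaction alone makes the exponent vary.

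## I. Introduction

Quenched disorder can drive a critical quantum chain to an infinite-randomness fixed point. The exponents then follow from the strong-disorder renormalization group (SDRG) of Ma, Dasgupta and Hu [1], solved by Fisher [2,3]. The solution requires a decimation step that reproduces the form of the Hamiltonian. For the XYZ chain with independent, broadly distributed couplings this fails, because each step creates terms involving more spins.

Slagle, You and Xu [4] followed these terms numerically with the spectrum bifurcation RG [5] and found exponents that vary along the critical line. Roberts and Motrunich [6] saw the same variation in tensor network ground states and proposed an explanation. At $J^z=0$ the model consists of two Majorana chains. They showed within the SDRG that if the logarithmic couplings of the two chains have correlation coefficient $\delta$, then the bulk and end-to-end $zz$ exponents are

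$$\eta_z=2\nu(\delta),\qquad \eta_z^{\rm e}=\nu(\delta),\qquad \nu(\delta)=\frac{\pi}{\arccos(-\delta)} .\tag{1}$$

They conjectured that $J^z$ is irrelevant but generates a nonzero $\delta$ as it flows to zero. Their supporting argument treats one decimation to first order in the interaction. It does not control higher terms, or regions where the interaction is itself the largest coupling.

Irrelevance of weak interactions has also been argued from SDRG recursions for the Ashkin–Teller chain [7] and for coupled Majorana chains [8]. It has numerical support for a single Majorana chain [9], where the generated terms pose a similar obstacle [10]. We know of no proof of the conjecture of Ref. [6].

In the present work we prove it for the disorder distribution of Refs. [4,6] and small $\tilde J^z$. We take the bare disorder strength to infinity before the distance. This is the limit in which the SDRG, and hence Eq. (1), is exact. No terms generated by the interaction are neglected. We find that Eq. (1) holds for the interacting chain with a renormalized $\delta_{\rm eff}$, and that

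$$\eta_z=4-\frac{8c_*}{\pi}\,\tilde J^z+o(\tilde J^z),\qquad c_*>0 .\tag{2}$$

Section II defines the model, states the result, and reviews the free case. Section III gives the exact SDRG. Section IV removes the interaction scale by scale. Section V bounds the correlation functions, Sec. VI derives Eq. (2), and Sec. VII discusses what remains open.

## II. Random XYZ model and review of earlier results

### A. Hamiltonian and statement of results

For even $N$ let

$$H=\sum_{j=1}^{N-1}\sum_{\alpha=x,y,z}J_j^\alpha\,\sigma_j^\alpha\sigma_{j+1}^\alpha,\qquad J_j^\alpha=e^{-\Gamma u_j^\alpha}.$$

We call the $u_j^\alpha$ *costs*. Different bonds are independent and identically distributed. In the model of Refs. [4,6], which we call the *independent model*, $u^x$, $u^y$ and $u^z-\ln(1/\tilde J^z)$ are independent exponential variables of mean one.

More generally, we allow $(u^x,u^y)$ any symmetric, strictly positive density on $(0,\infty)^2$ with a finite exponential moment and correlation coefficient $\delta\ge0$. The cost $u^z$ stays as above, independent of the other two. We study

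$$C^\alpha(j,j')=\lim_{\Gamma\to\infty}\overline{\langle\sigma_j^\alpha\sigma_{j'}^\alpha\rangle},$$

where the brackets denote the ground state and the bar the disorder average. Below, $c$ and $C$ are positive constants that may change from line to line.

**Theorem.** There is $\tilde J_*>0$ such that the following holds for $0\le\tilde J^z\le\tilde J_*$.

1. At a large RG scale $\Lambda$, the neighborhood of a given bulk site is described by two decoupled Majorana chains, except with probability $e^{-\Lambda^c}$. Their couplings come from a planar walk that converges to Brownian motion with some correlation coefficient $\delta_{\rm eff}$.

2. With $\nu=\nu(\delta_{\rm eff})$,
$$|C^z(1,N)|=N^{-\nu+o(1)},\qquad |C^x(1,N)|=N^{-1+o(1)} .$$
If $\delta_{\rm eff}\ge0$, then for odd $r\to\infty$, uniformly in $N$ and $r<j<N-2r$,
$$|C^z(j,j+r)|=r^{-2\nu+o(1)} .$$

3. The function $\delta_{\rm eff}(\tilde J^z)$ is continuous, with $\delta_{\rm eff}(0)=\delta$. In the independent model $\delta_{\rm eff}=c_*\tilde J^z+o(\tilde J^z)$, where $c_*>0$ is given by Eq. (15).

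By part 3, the condition $\delta_{\rm eff}\ge0$ holds at small $\tilde J^z$ in the independent model and whenever $\delta>0$.

### B. Majorana chains and strings

Put $O_j^\alpha=-\sigma_j^\alpha\sigma_{j+1}^\alpha$, so that $O_j^z=O_j^xO_j^y$. Let $(O_j^{\rm I},O_j^{\rm II})$ equal $(O_j^x,O_j^y)$ for odd $j$ and $(O_j^y,O_j^x)$ for even $j$. Define $u_j^{\rm I},u_j^{\rm II}$ likewise.

After a Jordan–Wigner transformation, $O_j^s=\pm i\gamma_j^s\gamma_{j+1}^s$ is the hopping on *link* $j$ of Majorana chain $s={\rm I},{\rm II}$. Two link operators anticommute exactly when they are neighbors on the same chain.

An odd (even) *string* $P$ is a set of links with odd (even) $j$, and $\hat P$ is the product of their operators. Strings are added modulo two. Strings of equal parity commute and satisfy $\hat P\hat Q=\widehat{P+Q}$. Every term of $H$ is a string with a negative coefficient. This is the Ashkin–Teller form of the chain [11].

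### C. Free chains as random walks

To chain $s$ associate the walk

$$W^s(j+1)-W^s(j)=(-1)^{j+1}u_j^s .$$

A site $p$ is a *$\Lambda$-minimum* if it minimizes the walk on an interval at both ends of which the walk exceeds $W^s(p)+\Lambda$. We call that interval a *witness*. Maxima are defined similarly, and the stretch between consecutive $\Lambda$-extrema is a *slope* [12]. We use two known facts about the SDRG of a free chain [6,13,14].

- Away from the ends, the Majoranas that survive at scale $\Lambda$ are the $\Lambda$-extrema. The effective bonds are the slopes, and their costs are the heights.
- Sites $p<q$ are decimated as a pair if the walk takes its extreme values on $[p,q]$ at $p$ and $q$, and if, continued outward from each, it moves by more than $|W^s(q)-W^s(p)|$ before returning to that site's level. The ends $1,N$ are paired if and only if they are the minimum and the maximum of the walk.

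We also use the standard wedge estimate [6,15]. Planar Brownian motion with correlation $\delta$, started at $(x,x)$ with $x\le\sqrt M$, stays in the positive quadrant up to time $M$ with probability

$$\asymp(x/\sqrt M)^{\nu(\delta)} .\tag{3}$$

For fixed $x$ and $0<b_1<b_2$, the same order holds if both coordinates must also stay below $b_2\sqrt M$ and end above $b_1\sqrt M$. For a single coordinate the exponent is $1$.

## III. Exact SDRG for the interacting chain

### A. Decimation rule

A *system* is a list of strings $g$, called generators, with costs $w_g$. The initial generators are the terms of $H$. Starting from $\Lambda=0$, repeat the following step.

1. Raise $\Lambda$ to the least cost, and declare that generator $g_0$ a *stabilizer*.
2. Replace the generators that anticommute with $g_0$ by all their pairwise sums $g+g'$, with costs $w_g+w_{g'}-\Lambda$.
3. Regard generators modulo stabilizers, and discard the trivial ones.

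Decimation of general Pauli strings is the idea of Ref. [5], and keeping the dominant contribution is the maximum rule of Ref. [16]. The point here is that purely odd and purely even strings suffice, and that cancellations cannot occur.

The stabilizers span groups $S_{\rm o}$ and $S_{\rm e}$. A string is *allowed* if it commutes with all of them. The generators always span the allowed strings modulo stabilizers, so at the end every allowed string is a stabilizer. There are $N$ odd links, and no nonzero even string commutes with all of them. Hence the final groups have $\dim S_{\rm o}+\dim S_{\rm e}=N$ and determine one state.

Define the *norm*

$$\|P\|_\Lambda=\min\Big\{\sum_i(w_{g_i}-\Lambda):\ \sum_ig_i=P\text{ modulo stabilizers}\Big\},$$

which is infinite if $P$ is not allowed. Between decimations,

$$\|P\|_{\Lambda+d}=\min_{P=\sum P_i}\sum_i\big(\|P_i\|_\Lambda-d\big)_+ .\tag{4}$$

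A decimation occurs when a new norm reaches zero. It makes the norms of anticommuting strings infinite and leaves the others unchanged. The flow therefore depends only on the norm. As long as $P$ stays allowed,

$$\|P\|_{\Lambda+d}\le(\|P\|_\Lambda-d)_+ .\tag{5}$$

A system is *free* if its generators are single links. The rule is then the usual SDRG. A rising (falling) slope stands for the string of its odd (even) links. The first link of a slope lies in no stabilizer and in no other slope. The norm of an allowed string is the sum of $h_b-\Lambda$ over the slopes $b$ whose first link it contains, where $h_b$ is the height. When $p,q$ are paired, both the odd and the even links between them form stabilizers, with product $\pm i\gamma_p\gamma_q$.

### B. Exactness in the strong-disorder limit

**Proposition 1.** For any $\tilde J^z$ and almost every realization, the ground state converges as $\Gamma\to\infty$ to the state in which $\hat P=1$ for all final stabilizers $P$.

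*Proof.* By induction, each cost is an integer combination $\sum n_j^\alpha u_j^\alpha$ such that $\prod(O_j^\alpha)^{n_j^\alpha}$ equals $\hat g$ up to a sign and stabilizers. The bare costs are almost surely rationally independent. So generators of equal cost coincide modulo stabilizers, and there are no ties.

Let $\tau=e^{-\Gamma}$. For a product $P$ of an odd and an even string, let $\|P\|$ be the sum of the two norms. We claim the following just before the decimation at scale $\Lambda$. A unitary tending to the identity maps the lowest block of $H$ to the subspace where the current stabilizers equal one. There, up to a constant,

$$\tau^{-\Lambda}H_{\rm eff}=-\sum_gc_g\,\tau^{w_g-\Lambda}\hat g+\sum_PO\big(\tau^{\|P\|_\Lambda+\eta}\big)\hat P ,\tag{6}$$

with constants $c_g>0$ and $\eta>0$. The second sum runs over nontrivial allowed classes. The claim holds at the first decimation.

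Write Eq. (6) as $-c_0\hat g_0+V$ with $c_0>0$. The operator norm of $V$ is bounded by a positive power of $\tau$, so the Schrieffer–Wolff series converges [17]. Its $n$th term is a fixed combination of products of $n$ factors $V$, separated by projectors $(1\pm\hat g_0)/2$. Beyond a finite order, the tail is smaller than all the powers that occur in Eq. (6).

Let $\Lambda+d$ be the next decimation scale. Consider a product of order $\tau^x$ that contributes to a nontrivial $P$. It belongs to the new second sum if $x-d>\|P\|_{\Lambda+d}$.

If one factor comes from the second sum, then $x\ge\|P\|_\Lambda+\eta$, and Eq. (5) gives this inequality.

Otherwise all factors are generators, and an even number of them anticommute with $g_0$. Pair those. Then $x=\sum_{i=1}^m(w_i-\Lambda)$, where each term is positive and belongs to a new generator or to a trivial string. For $m\ge2$ the inequality again holds: either two nontrivial factors each lose $d$, or a trivial factor can be omitted.

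For $m=1$ we have either a first-order term or the second-order term

$$-\frac{c_gc_{g'}}{2c_0}\,\tau^{w_g+w_{g'}-2\Lambda}\,\hat g\hat g' .$$

Both $g$ and $g'$ have parity opposite to that of $g_0$, so $\hat g\hat g'=\widehat{g+g'}$. All these coefficients are negative, and they form the new first sum. ∎

By dominated convergence, $|C^\alpha(j,j')|$ is the probability that both the odd and the even part of $\prod_{j\le i<j'}O_i^\alpha$ are final stabilizers.

### C. Comparison with free systems

The flow has a monotonicity analogous to the Griffiths inequalities. Suppose system 1 has smaller odd norms and larger even norms than system 2. Then this remains true at all later scales.

Indeed, Eq. (4) preserves the inequalities. An odd decimation in system 1, or an even one in system 2, only strengthens them. If system 2 decimates an odd string, that string has zero norm in system 1, so the even strings it forbids are forbidden there too. An even decimation in system 1 is treated in the same way.

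Fix a large $\mu$ and let $\tilde J^z\le e^{-\mu}$, so that $u^z\ge\mu$. Call bond $j$ a *defect* if its *weight* $u_j^x+u_j^y$ exceeds $\mu$. On any other bond the $z$ generator does not affect the norm, and we delete it. We introduce three free systems:

- The *reference* system also deletes the $z$ generators of the defects.
- The system $\downarrow$ is the reference system with the costs on odd defects lowered almost to zero.
- The system $\uparrow$ does the same on even defects.

The arrows show how the walks are tilted. Monotonicity gives, at all scales,

$$\|P\|^\downarrow\le\|P\|\le\|P\|^\uparrow\ \ (P\text{ odd}),\qquad \|P\|^\uparrow\le\|P\|\le\|P\|^\downarrow\ \ (P\text{ even}).\tag{7}$$

In particular $S_{\rm o}^\uparrow\subset S_{\rm o}\subset S_{\rm o}^\downarrow$ and $S_{\rm e}^\downarrow\subset S_{\rm e}\subset S_{\rm e}^\uparrow$. Any ties in auxiliary systems are broken by independent infinitesimal perturbations of the bare costs.

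A *cut* consists of one site on each chain, with no defect between them. It *holds* as long as no stabilizer contains any of the four adjacent links. Strings on opposite sides can anticommute only through these links. So while the cut holds, the flow is the sum of the separate flows of the two sides. Conversely, the cut holds if neither separate flow puts these links in a stabilizer.

Suppose both sites are $\Lambda$-extrema of the reference walks with defect-free witnesses. Then they survive to scale $\Lambda$ in both $\downarrow$ and $\uparrow$, and by Eq. (7) the cut holds up to $\Lambda$.

## IV. Removal of the interaction

### A. A single cluster of defects

Call the reference walks *regular at scale $\Lambda$* in a region if both chains satisfy:

- **(R1)** Every interval of length $\Lambda^{2.01}$ contains an $8\Lambda$-extremum together with a witness.
- **(R2)** On every interval of length $\Lambda^{1.99}$ the walk varies by less than $\Lambda/2$.

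None of the numerical exponents in this section is optimized.

**Proposition 2.** Let $U$ be large. Let $D$ be a set of defects of total weight at most $U$, with no other defect or chain end within distance $U^{28}$. Suppose the reference walks are regular within distance $U^{27}$ of $D$ at every scale $\Lambda_i=2^iU^3\le U^{13}$.

Then $D$ is covered by disjoint *zones*, bounded by cuts and lying within $U^{27}$ of $D$, with the following property. One can delete the $z$ generators of $D$ and multiply the link costs in the zones by factors within $1\pm U^{-12}$, so that the new flow is isomorphic to the old one at all scales $\ge4U^{13}$.

The isomorphism acts separately on each zone and is the identity elsewhere. It fixes every *full string* of a zone, meaning all of its links of one parity on one chain.

We call this operation *repairing* $D$.

*Proof.* Because of the cuts, we may ignore all defects outside $D$. We treat odd strings. Even strings are treated in the same way with the arrows exchanged.

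*Step 1: zones.* For each $i$, divide $D$ into groups separated by more than $3\Lambda_i^{2.01}$. By (R1), within $\Lambda_i^{2.01}$ on each side of a group there is a cut that holds up to $8\Lambda_i$. Choose the nearest such cuts, and call the enclosed stretches the $i$-zones. Outside them, the true, $\downarrow$ and $\uparrow$ flows coincide up to $8\Lambda_i$.

Since $|D|\le U$, the $i$-zones contain at most $10U\Lambda_i^{2.01}$ links. By (R2), at scale $\Lambda_i/2$ they contain at most

$$n_i=10U\Lambda_i^{0.02}$$

reference slopes. So at most $n_i$ reference decimations take place in them between $\Lambda_i/2$ and $8\Lambda_i$.

*Step 2: calm scales.* Call $T\in[\Lambda_i,4\Lambda_i]$ *calm* if none of these decimations occurs within $10U$ of $T$. The remaining scales form at most $n_i$ intervals, of total length at most $20Un_i\ll\Lambda_i$.

At a calm $T$, every reference slope in the zones has height above $T+10U$. Every backward excursion inside a slope is smaller than $T-10U$. The walks $W^\downarrow$ and $W^\uparrow$ differ from $W$, and from each other, by monotone functions of total variation at most $U$.

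Let $p_0<\dots<p_m$ be the $T$-extrema of $W$ in a zone. Replace each interior $p_l$ by the corresponding extremum of a perturbed walk on $[p_{l-1},p_{l+1}]$. At that point $W$ is within $U$ of $W(p_l)$. The new points therefore keep their order. Between them the perturbed walk has heights above $T+9U$ and backward excursions below $T-8U$, so they are its $T$-extrema. (This is an elementary case of the stability theorem of Ref. [18].)

Thus each rising slope $b$ has partners $b^\downarrow$ and $b^\uparrow$. Since $W^\uparrow-W^\downarrow$ is nondecreasing, $b^\downarrow$ lies inside $b^\uparrow$. So $b^\uparrow$ contains the first link of $b^\downarrow$ and of no other rising slope of $W^\downarrow$. Hence

$$b^\uparrow=b^\downarrow\ \text{ modulo }S_{\rm o}^\downarrow,\qquad h_b^\downarrow\le h_b\le h_b^\uparrow\le h_b^\downarrow+U .\tag{8}$$

By Eq. (7), $b^\uparrow$ is allowed in the true flow. Every allowed odd string in the zones can therefore be written as

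$$P=\sum_{b\in[P]}b^\uparrow+E,\qquad E\text{ allowed},\quad\|E\|_T^\downarrow=0 ,\tag{9}$$

where $[P]$ is the set of slopes that make up $P$ in the $\downarrow$ flow. Equations (8) and (9) also hold at $T=0$, where the slopes are single links.

*Step 3: the extra strings.* The strings $E$ are degrees of freedom that the interacting system might have in addition to the free ones. Define

$$f(T)=\max\{\|E\|_T:\ E\text{ allowed},\ \|E\|_T^\downarrow=0\} .$$

Only the zones contribute to $f$, and $f(0)=0$. The $\downarrow$ flow makes no decimation in the zones at calm scales. By Eq. (5), $f$ then decreases at least at unit rate until it vanishes.

Now let $T$ be calm or zero, with $n$ slopes in the zones. Let $T'>T$, and let $P$ contribute to $f(T')$. Decompose $P$ at scale $T$ by Eq. (9). Every $b\in[P]$ has $h_b^\downarrow\le T'$, since otherwise its first link could not belong to a $\downarrow$ stabilizer at $T'$. Equations (7) and (8) give $\|b^\uparrow\|_T\le T'-T+U$. Hence

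$$f(T')\le f(T)+n\,(T'-T+U).\tag{10}$$

Choose $T_i\in[\Lambda_i,2\Lambda_i]$ calm for the $i$-zones and, if $i\ge1$, also for the $(i-1)$-zones. Equation (10) with $T=0$ gives $f(T_0)\le30U^{10.03}$. Apply it next to each non-calm interval. Between $T_i$ and $4\Lambda_i$, the function $f$ grows by at most $21Un_i^2\le2100U^{3.52}$. There are $O(\ln U)$ values of $i$, so $f\le U^{11}$ throughout.

For the last $i$, the range $[2\Lambda_i,4\Lambda_i]$ contains a calm interval of length at least $cU^{11.74}$. So there is a scale $T\ge U^{13}$ such that $[T,T+2U]$ is calm and $f(T)=0$, for both parities. We take the last $i$-zones as the zones of the proposition.

*Step 4: the norm becomes free.* At this $T$, every $E$ in Eq. (9) is a true stabilizer. The $b^\uparrow$ therefore form a basis of the allowed odd classes. By Eqs. (7) and (8),

$$\|P\|_T\ge\sum_{b\in[P]}(h_b^\downarrow-T)\ge\sum_{b\in[P]}\big(\|b^\uparrow\|_T-U\big).$$

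The first inequality shows that no true decimation occurs in the zones before $T+2U$. Apply Eq. (4) with $d=2U$. A piece containing $m\ge2$ slopes costs at least as much as those slopes taken separately, because $(m-1)d\ge mU$. Thus

$$\|P\|_{T+2U}=\sum_{b\in[P]}(w_b-T-2U),\qquad w_b=T+\|b^\uparrow\|_T .$$

This is the norm of a free system, with $|w_b-h_b|\le U$. By Eq. (8), the commutation relations between the odd and even basis strings are those of the free slopes.

*Step 5: repair.* Multiply all link costs within each reference slope $b$ by $w_b/h_b$. This factor lies within $1\pm U/T$. Backward excursions stay below $T$, so at scale $T+2U$ the new free zone has the same slopes, now with costs $w_b$.

Mapping the basis strings of Step 4 to these slopes preserves norms and commutation relations. It also preserves commutation with outside strings, which involves only the end links of a zone. The two flows are therefore isomorphic from this scale on. A full string is the sum of all slopes of its parity on its chain in both systems, so it is fixed. ∎

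All choices above can be made by a rule that commutes with translations and with the exchange of the chains.

### B. Iteration over scales

We repair defects on the infinite line, following the usual pattern of multiscale analysis [19]. Put

$$U_0=e^{\sqrt\mu},\qquad U_{k+1}=U_k^{10^4},\qquad \ell_k=U_k^{30},\qquad\ell_{-1}=0 .$$

Start with $u^{(0)}=u$ and the set $\mathcal D_0$ of all defects. In step $k$, form clusters by joining points of $\mathcal D_k$ at distance at most $U_k^{28}$. Repair every cluster that satisfies Proposition 2 with $U=U_k$. This gives costs $u^{(k+1)}$, walks $W^{(k+1)}$, and a remaining set $\mathcal D_{k+1}$. The construction has three properties.

- The outcome of step $k$ at bond $j$ depends only on the bare disorder within $\ell_k$ of $j$.
- We have $u/2\le u^{(k)}\le2u$, and unrepaired defects keep their bare costs.
- The sequence $u^{(k)}$ is stationary under a shift by one bond and symmetric between the chains. In particular, the walks have no drift.

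Let $p_k$ be the probability that $0\in\mathcal D_k$. Then $p_0\le Ce^{-c\mu}$. We claim that for large $\mu$,

$$p_{k+1}\le\exp(-U_k^{c})\quad\text{for all }k\ge0 .\tag{11}$$

We first record a moment bound. The difference $u_j^{(k+1)}-u_j^{(k)}$ is at most $2u_j$ in size and is nonzero with probability at most $3\ell_kp_k$. Split its centered alternating sum into $2\ell_k+1$ sums of independent terms. The inequalities of Doob and Rosenthal give, for $q\ge2$ and walks started at zero,

$$\Big(\mathbb E\max_{m'\le m}\big|W^{(k+1)}(m')-W^{(k)}(m')\big|^q\Big)^{1/q}\le C_q\,\ell_k(\ell_kp_k)^{1/2q}\sqrt m .\tag{12}$$

Where Eq. (11) holds, these coefficients are summable over $k$, and their sum tends to zero as $\mu\to\infty$.

We prove Eq. (11) by induction. At level $k$ we know that $p_k\le U_k^{-30}$, and the dependence range is $\ell_{k-1}\le U_k^{0.003}$. A defect at $0$ can survive step $k$ in three ways.

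*The cluster is too heavy.* Each defect has weight above one, so $\mathcal D_k$ has weight above $U_k$ within distance $U_k^{29}$ of $0$. A single weight there exceeds $U_k^{1/3}$ with probability at most $e^{-U_k^c}$. Otherwise there are $U_k^{2/3}$ points of $\mathcal D_k$, and $U_k^{1/2}$ of them are mutually more than $2\ell_{k-1}$ apart. This has probability at most $(3U_k^{29}p_k)^{U_k^{1/2}}\le e^{-U_k^{1/2}}$.

*(R1) fails at some $\Lambda\ge U_k^3$.* An interval of length $\Lambda^{2.01}$ contains $c\Lambda^{0.01}$ independent blocks of length $\Lambda^2$. On each, the bare walk rises by $10\Lambda$ and then falls by $10\Lambda$ with probability bounded below. By Eq. (12) for the earlier levels, the same is true of $W^{(k)}$ with $8\Lambda$ in place of $10\Lambda$. The failure probability is at most $\exp(-c\Lambda^{0.01})$.

*(R2) fails.* Split the increments into $2\ell_{k-1}+1$ independent classes. Bernstein's inequality bounds the probability on a given interval by $\Lambda^C\exp[-c\Lambda^{0.01}/(\ell_{k-1}+1)]$, and $\ell_{k-1}\le\Lambda^{0.001}$.

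There are only polynomially many intervals and scales to consider, so Eq. (11) follows.

### C. The effective walk

By Eq. (11), each cost changes only finitely often. Let $\tilde u$ and $\tilde W$ be the limits. Each $W^{(k)}$ has increments with finite-range dependence and so obeys Donsker's theorem [20]. By Eq. (12), so does $\tilde W$, and so does $W^{(k)}$ if $k\to\infty$ together with the length. The limiting covariance is

$$\Sigma_{ss'}=\sum_j(-1)^j\,{\rm Cov}(\tilde u_0^s,\tilde u_j^{s'}),\qquad\delta_{\rm eff}=\frac{\Sigma_{\rm I,II}}{\Sigma_{\rm I,I}} .$$

It is close to the bare covariance for large $\mu$. Equation (12) also bounds every moment of $m^{-1/2}\max_{m'\le m}|W^{(k)}(m')|$, uniformly in $k$ and $m$.

On a finite chain, we perform those repairs of level $k<K$ whose clusters are farther than $2\ell_k$ from both ends. Each of them finds the lower-level repairs around it already done. The result is the *repaired system*. It agrees with level $K$ beyond distance $3\ell_{K-1}$ from the ends, and its flow is isomorphic to the true one at scales above $\ell_{K-1}$.

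Given a large $\Lambda$, choose $K$ with $\ell_{K-1}\le\Lambda<\ell_K$. Take a site at distance at least $3\Lambda^3$ from the ends. Except with probability $e^{-\Lambda^c}$, no point of $\mathcal D_K$ and no zone of level $\ge K$ lies within $2\Lambda^3$ of it, and (R1) provides cuts on both sides.

Between these cuts the state at scale $\Lambda$ is free, and its bonds are the slopes of $\tilde W$. This proves part 1 of the Theorem. The slopes have length of order $\Lambda^2$, so the tunneling exponent is $\psi=1/2$.

## V. Rigorous bounds on critical exponents

Reference [6] bounds decimation probabilities by gluing together walks that survive in a wedge. We follow that idea, but must allow for dependent increments and for defects near the observed spins.

An *arm* is the planar walk followed for $n$ steps in one direction from a site, its *apex*. The estimates below apply in either direction and to the reflected walk. They also apply to a single component, with $\nu=1$.

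### A. Survival of an arm: upper bound

Fix $\epsilon>0$, and let $K$ be the largest level with $\ell_{K-1}\le n^\epsilon$. Call an event *negligible* if its probability is below every power of $n$. It is negligible that an interval of length $n^C$ meets $\mathcal D_K$ or contains a bare link cost above $n^\epsilon$. We claim that

$$\mathbb P\big(\text{both components of an arm of }W^{(K)}\text{ stay above }-n^{4\epsilon}\big)\le n^{-\nu/2+C\epsilon}.\tag{13}$$

Take blocks $[t_i,t_{i+1}]$ with $t_i=n^{8\epsilon}M^i$. Remove $n^\epsilon$ links from both ends of each, which makes the blocks independent. Let $Y_i\sqrt{t_{i+1}}$ be the largest displacement in block $i$. All moments of $Y_i$ are bounded. Set

$$x_0=n^{6\epsilon},\qquad x_{i+1}=x_i/\sqrt M+Y_i+1 .$$

Outside a negligible event, survival requires the displacement in each block to stay above $-x_i\sqrt{t_i}$. Let $\chi_i$ be the indicator of this. For fixed $M$ and large $n$,

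$$\mathbb E\big[x_{i+1}^\nu\chi_i\mid x_i\big]\le C_\epsilon M^{-(1-\epsilon)\nu/2}x_i^\nu .$$

If $x_i\ge\sqrt M$, this follows from $x_{i+1}\le(2+Y_i)x_i/\sqrt M$. If $x_i<\sqrt M$, it follows from $x_{i+1}\le2+Y_i$, Hölder's inequality, Donsker's theorem and Eq. (3). Choose $M$ with $C_\epsilon\le M^\epsilon$ and iterate. Since $x_i\ge1$, this gives Eq. (13).

### B. Survival of an arm: lower bound

Consider two or four arms of $\tilde W$ on disjoint links, each reflected if necessary so that its first step is upward. We claim that the following events hold together with probability at least $n^{-\nu/2-o(1)}$ per arm.

- Both components of each arm stay in $(0,3.7\sqrt n)$ and end above $2\sqrt n$. For any chosen arms, we may ask instead that they stay positive and end above $8\sqrt n$.
- For every $k$, no point of $\mathcal D_k$ lies within $\ell_k^{20}$ of an apex.

Fix a large $M$. Choose $1=t_0<\dots<t_m=n$, with ratios in $[4,16]$ up to a large constant $t_*\ge M$ and ratio $M$ afterwards. For block $i$, let $k(i)$ be the largest level with $\ell_{k(i)-1}\le t_i^{1/10}$. Remove $\ell_{k(i)-1}$ links from both ends of the block. On what remains, $W^{(k(i))}$ depends only on the bare disorder in that block.

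Let $G_i$ be the event that both components of its displacement stay between $-\sqrt{t_i}/4$ and $3\sqrt{t_{i+1}}$, and end above $2\sqrt{t_{i+1}}$. For a chosen arm, replace $2,3$ by $8,9$ in the last block. Require also that both costs on the first bond lie in $[1,2]$. All these events are independent.

For the initial blocks, $\mathbb P(G_i)\ge c$ uniformly in large $\mu$. This holds for the bare walk by Donsker's theorem and positivity of the density, and Eq. (12) controls the correction. For the later blocks, Eq. (3) gives $\mathbb P(G_i)\ge cM^{-\nu/2}$ if $t_*$ is large enough. The product over one arm is therefore at least $c_Mn^{-\nu/2-C/\ln M}$.

Now condition on all these events. By independence, an event determined within distance $t\ge2$ of the apexes gains a factor of at most $t^C$ in probability, with $C$ independent of $\mu$ and $M$. So the second requirement fails with conditional probability at most $\sum_k\ell_k^Cp_k$. This sum is small for large $\mu$.

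Links are removed only near points $t_i\ge\ell_0^{10}$. The conditional probability that one of them has a cost above $t_i^{1/10}$ is at most $\sum_it_i^Ce^{-ct_i^{1/10}}$, summed over these $i$. This is also small.

With conditional probability at least $1/2$, neither failure occurs. Block $i$ lies within $\ell_{k(i)}^{20}$ of its apex, so then $\tilde u=u^{(k(i))}$ on it. The removed links contribute only $O(t_i^{1/5})$. Adding the block displacements gives the first requirement. Letting $M\to\infty$ after $n\to\infty$ proves the claim.

### C. End-to-end correlations

The odd part of $\prod_jO_j^z$ commutes with every link, so it is always a final stabilizer. The even part $B$ consists of all even links of both chains. It is full in every zone, so by Proposition 2 it is a final stabilizer of the true system if and only if it is one of the repaired system.

For the upper bound, take $n=N/3$ and $K$ as in Sec. V A. If $B\in S_{\rm e}$, then $B\in S_{\rm e}^\uparrow$, so the ends are paired on both chains of $\uparrow$. Both components of $W^\uparrow$ are then minimal at $1$ and maximal at $N$. Outside a negligible event, $W^\uparrow$ differs from $W^{(K)}$ by less than $n^{4\epsilon}$. This gives two independent arms as in Eq. (13), and $|C^z(1,N)|\le N^{-\nu+C\epsilon}$.

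For the lower bound, apply Sec. V B to the arms from $1$ and $N$ that meet in the middle. All defects in the chain are then repaired at some level, leaving a free system with costs $\tilde u$. Each walk rises by more than $4\sqrt n$ in total, while each arm stays in $(0,3.7\sqrt n)$. So its extreme values are at the ends, and the ends are paired. Thus

$$|C^z(1,N)|=N^{-\nu+o(1)} .$$

For $C^x(1,N)$ the even string lies on chain II only. The same proof with one component gives $N^{-1+o(1)}$.

### D. Bulk correlations

For the upper bound, take $\Lambda=r^{1/2-\epsilon}$ and $n=r^{1-3\epsilon}$. Outside a negligible event, the following hold within $r/2$ of $j$ and of $j+r$.

- The repaired system has no defects.
- There are cuts holding up to $\Lambda$ on both sides of each site, at distances between $r/4$ and $r/2$. This follows from the block argument for (R1).
- The walks move by less than $\Lambda$ in any $n$ steps. This follows from the moment bounds.

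Suppose $\prod_{j\le i<j+r}O_i^z$ is a final stabilizer. Its image in the repaired system is also one, and differs from it only within $3\ell_{K-1}$ of $j$ and $j+r$. On each chain, the image is thus a product of an odd number of Majoranas near $j$ and an odd number near $j+r$.

The image commutes with every decimated pair. So each pair formed between the cuts around $j$ contains either none or two of these Majoranas. On each chain, one of them must therefore survive to scale $\Lambda$. The same holds near $j+r$.

Both walks thus have a $\Lambda$-extremum near each of the two sites. This gives four arms of length $n$, which are independent once the first $n^\epsilon$ links of each are omitted. The two extrema near a site may be of the same or of opposite kind. In the second case Eq. (13) holds with $\nu(-\delta_{\rm eff})$, which is at least $\nu$ when $\delta_{\rm eff}\ge0$. Hence $|C^z(j,j+r)|\le r^{-2\nu+C\epsilon}$.

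For the lower bound, use Sec. V B with $n\approx r/2$. Two interior arms meet midway between $j$ and $j+r$, and two exterior arms end above $8\sqrt n$. The interior height is below $7.4\sqrt n$, so the pairing condition of Sec. II C holds on both chains.

No unrepaired defect lies along the arms, so the pairing occurs in both $\downarrow$ and $\uparrow$. By Eq. (7), the odd and even parts of the observable are stabilizers of the repaired system. No zone contains $j$ or $j+r$, so they are stabilizers of the true system too. Therefore

$$|C^z(j,j+r)|=r^{-2\nu+o(1)},$$

which completes part 2.

## VI. Dependence of the exponents on the interaction

### A. Continuity

The end-to-end exponent determines $\delta_{\rm eff}$, so $\delta_{\rm eff}$ does not depend on the threshold $\mu$.

Fix $\mu$. The covariance at level $k$ is a finite sum of expectations of fixed functions of finitely many costs. The law of $u^z$ is continuous in total variation for $\tilde J^z>0$, so this covariance is continuous. By Eq. (12) it converges uniformly as $k\to\infty$. Hence $\delta_{\rm eff}$ is continuous on $(0,e^{-\mu}]$.

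Taking instead $\mu=\ln(1/\tilde J^z)$, Eq. (12) shows that $\delta_{\rm eff}\to\delta$ as $\tilde J^z\to0$.

### B. An isolated defect

In a free chain, write the cost of the slope containing link $0$ as $u_0+\xi(\Lambda)$, until that slope is decimated. The function $\xi$ depends only on the other links. We define it for all $\Lambda$ by taking $u_0$ very large. Put

$$a=\inf_{\Lambda\ge0}\Big\{\xi(\Lambda)+\big[u_0+\xi(\Lambda)-\Lambda\big]_+\Big\} .$$

Let bond $0$ be the only defect in its zone, and suppose $u_0^{\rm II}<u_0^z$. Let $b^{\rm I}$ and $b^{\rm II}$ be the slopes containing its two links. Until one of them is decimated, the only additional generator that matters is $b^{\rm I}+b^{\rm II}$. The three costs are

$$v+\xi^{\rm I},\qquad u_0^{\rm II}+\xi^{\rm II},\qquad u_0^z+\xi^{\rm I}+\xi^{\rm II},$$

with $v=u_0^{\rm I}$ initially. The third exceeds the second, so it is never the one decimated.

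Decimating $b^{\rm I}$ or one of its neighbors produces a new copy of $b^{\rm II}$, but at a higher cost. Decimating $b^{\rm II}$ or one of its neighbors at scale $\Lambda$ produces a new copy of $b^{\rm I}$, and

$$v\to\min\big\{v,\ u_0^z+\xi^{\rm II}+(u_0^{\rm II}+\xi^{\rm II}-\Lambda)\big\} .$$

The infimum defining $a^{\rm II}$ is reached at one of these scales. If $b^{\rm I}$ is decimated first, then $v<u_0^z+\xi^{\rm II}$ at that moment, so later scales could not have lowered $v$. In all cases $v$ ends at $\min\{u_0^{\rm I},u_0^z+a^{\rm II}\}$.

Free decimations preserve the total displacement of a walk across the zone. The repair therefore changes these displacements as if the two costs of bond $0$ were shifted by

$$\vartheta^{\rm I}=-(u_0^{\rm I}-u_0^z-a^{\rm II})_+,\qquad\vartheta^{\rm II}=-(u_0^{\rm II}-u_0^z-a^{\rm I})_+ ,\tag{14}$$

the second of which vanishes in this case. By symmetry, Eq. (14) holds whenever $u_0^z>\min(u_0^x,u_0^y)$. It can be read as the logarithmic form of the Hartree–Fock shift proposed in Ref. [6].

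### C. The first-order correlation

Consider the independent model with $\mu=\ln(1/\tilde J^z)$. Then $p_0=(1+\mu)\tilde J^z$ and $\ell_0=(\tilde J^z)^{-o(1)}$. By Eqs. (11) and (12), the levels $k\ge1$ contribute less than any power of $\tilde J^z$ to $\Sigma$.

At level $0$, assign the total change across the zones of each cluster to its first defect. This moves the walk only within the extent of that cluster and does not affect $\Sigma$.

The change at a given bond is Eq. (14) unless one of three things happens: there is a second defect nearby, $u^z$ is the smallest of the three costs, or the repair fails. These events have probability $(\tilde J^z)^{2-o(1)}$. A product $\vartheta^{\rm I}\vartheta^{\rm II}$ is nonzero only on such events or for two nearby defects. The covariance sum has $O(\ell_0)$ terms, so Hölder's inequality gives

$$\Sigma_{\rm I,II}=2\sum_{|j|\le2\ell_0}(-1)^j\,{\rm Cov}(\vartheta^{\rm I},u_j^{\rm II})+o(\tilde J^z),\qquad\Sigma_{\rm I,I}=1+o(1).$$

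For an exponential variable, $\mathbb E(u-x)_+=e^{-x}$ when $x\ge0$. Also $\mathbb E\,e^{-u^z}=\tilde J^z/2$. Conditional on chain II, the mean of $\vartheta^{\rm I}$ is therefore $-\tfrac12\tilde J^ze^{-a^{\rm II}}$. We obtain $\delta_{\rm eff}=c_*\tilde J^z+o(\tilde J^z)$, with

$$c_*=-\sum_{j\in\mathbb Z}(-1)^j\,{\rm Cov}\big(e^{-a},u_j\big),\tag{15}$$

evaluated in a single free chain with exponential costs.

The series converges. Only scales $\Lambda\le2u_0$ matter for $a$, so by (R1) $a$ is determined by the links within distance $m$, except with probability $e^{-m^c}$.

It remains to show that $c_*>0$. For large $u_0$, the quantity $u_0+\xi(\Lambda)-\Lambda$ is the least norm of a string containing link $0$. By the monotonicity of Sec. III C, $\xi$ is nondecreasing in $u_j$ for even $j$ and nonincreasing for odd $j$. The same then holds for $a$, including $j=0$. Every term of Eq. (15) thus contributes with a nonnegative sign. The term $j=0$ is strictly positive, since $a\to0$ as $u_0\to0$, whereas $a>0$ once $u_0$ exceeds the cost of a neighbor.

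This proves part 3. Expanding Eq. (1) gives Eq. (2).

## VII. Discussion

We have shown that, in the strong-disorder limit, the weakly interacting XYZ chain flows to the line of free fixed points found in Ref. [6]. This holds from every starting point $0\le\delta<1$ on that line. For independent bare couplings the interaction generates a positive correlation, and $\eta_z$ takes every value in an interval just below $4$. The exponents $\psi=1/2$ and $\eta_x^{\rm e}=1$ do not move.

Two features make the interacting problem tractable. The antiferromagnetic signs exclude cancellations, which closes the SDRG and makes it monotone. Monotonicity then traps a cluster of interacting bonds between two free systems, and the cluster becomes exactly free at a scale polynomial in its weight.

The result has three limitations. First, we take $\Gamma\to\infty$ before the distance. The SDRG picture suggests the same structure at finite $\Gamma$, with a $\Gamma$-dependent $\delta_{\rm eff}$, but we have not proved this. Second, the proof gives no useful value for $\tilde J_*$, so the further conjecture of Ref. [6] that the line extends to $\tilde J^z=1$ remains open. Third, we have not determined the bulk transverse exponent.

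The rule of Sec. III is exact for every $\tilde J^z$, including the permutation-symmetric point $\tilde J^z=1$. It may therefore be a useful starting point for studying that transition.

## References

[1] S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

[2] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[3] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[4] K. Slagle, Y.-Z. You, and C. Xu, Phys. Rev. B **94**, 014205 (2016).

[5] Y.-Z. You, X.-L. Qi, and C. Xu, Phys. Rev. B **93**, 104205 (2016).

[6] B. Roberts and O. I. Motrunich, Phys. Rev. B **104**, 214208 (2021); arXiv:2107.12937.

[7] E. Carlon, P. Lajkó, and F. Iglói, Phys. Rev. Lett. **87**, 277201 (2001).

[8] W. Berdanier, M. Kolodrubetz, S. A. Parameswaran, and R. Vasseur, arXiv:1807.09767.

[9] N. Chepiga and N. Laflorencie, arXiv:2305.10363.

[10] C. Monthus, arXiv:1712.02092.

[11] M. Kohmoto, M. den Nijs, and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

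[12] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Mathematics 1372 (Springer, 1989), p. 239.

[13] P. Le Doussal, C. Monthus, and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[14] O. Collin, G. Giacomin, and Y. Hu, arXiv:2401.03927, Appendix E.

[15] F. Spitzer, Trans. Amer. Math. Soc. **87**, 187 (1958); R. D. DeBlassie, Probab. Theory Relat. Fields **74**, 1 (1987).

[16] O. Motrunich, S.-C. Mau, D. A. Huse, and D. S. Fisher, Phys. Rev. B **61**, 1160 (2000).

[17] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[18] D. Cohen-Steiner, H. Edelsbrunner, and J. Harer, Discrete Comput. Geom. **37**, 103 (2007).

[19] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[20] P. Billingsley, *Convergence of Probability Measures*, 2nd ed. (Wiley, 1999).
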